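\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[Optimal concavity of the $p$-torsion function]{Optimal concavity of the $p$-torsion function in symmetric convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the $p$-torsion function of a bounded convex domain of $\R^N$ and let $M$ be its maximum. We study a question of Henrot, Nitsch, Salani and Trombetti: for which domains is $(M-u)^{(p-1)/p}$ convex? For every $1<p<2$ and every $N$, we prove that balls are the only such domains with a centre of symmetry or an axis of revolution. For every $p>2$ we construct, in all sufficiently high dimensions, centrally symmetric examples that are not balls. The proofs rely on a reverse Poincar\'e inequality on the sphere and on a shooting argument.
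\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns an overdetermined problem for the $p$-torsion function, that is, for the weak solution of
\begin{equation}\label{torsion}
\begin{cases}
-\Delta_p u=1 & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
Here $p>1$, $N\geq2$, $\Omega\subset\R^N$ is a bounded convex domain and $\Delta_pu:=\dive(|\nabla u|^{p-2}\nabla u)$. Throughout the paper $p':=p/(p-1)$ and $M:=\max_{\overline\Omega}u$. The weak formulation of \eqref{torsion} is recalled in Definition \ref{def:weak}.

The function $u$ inherits some concavity from $\Omega$: the power $u^{1/p'}$ is concave, as shown by L. Makar-Limanov \cite{ML} for $p=N=2$ and by S. Sakaguchi \cite{Sak} for the $p$-Laplacian. It is natural to ask whether the best possible concavity singles out special domains. P. Salani \cite{Sal} proved a result of this kind for capacitary potentials. For the torsion problem with $p=2$, A. Henrot, C. Nitsch, P. Salani and C. Trombetti \cite{HNST} proved that $\sqrt{M-u}$ is convex if and only if $\Omega$ is an ellipsoid. They asked what happens for $p\neq2$, and proposed the condition
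\begin{equation*}
(A_p)\qquad\qquad (M-u)^{1/p'}\ \text{ is convex in }\Omega .
\end{equation*}
Balls satisfy $(A_p)$, since there $M-u$ is a multiple of the $p'$-th power of the distance from the centre.

The best results on this question are due to C. Enache \cite{Enache}. He showed that $(A_p)$ forces $M-u$ to be homogeneous about its zero. Using the work of B. Andrews \cite{And} on self-similar curves, he solved the planar problem: for $p\neq2$, condition $(A_p)$ characterizes discs if and only if $p\leq9/2$ (see also \cite{Plane}). In dimension $N\geq3$ his results are perturbative. Let $\delta_N$ be the largest number such that $(A_p)$ characterizes the balls of $\R^N$ whenever $0<|p-2|<\delta_N$. A compactness argument in \cite{Enache} gives $\delta_N>0$, with no explicit lower bound. Moreover, non-round domains satisfying $(A_p)$ bifurcate from the ball at $p=3+3/N$, so that $\delta_N\leq1+3/N$. None of these domains has a centre of symmetry.

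These results leave open whether $(A_p)$ is rigid for a given $p\neq2$ in all dimensions. We answer this question completely for centrally symmetric domains. More generally, we consider domains that satisfy the following assumption:
\begin{equation*}
(h_\Omega)\qquad
\begin{cases}
\text{either exactly one point is fixed by all the isometries of }\Omega,\\
\text{or }\Omega\text{ is a domain of revolution.}
\end{cases}
\end{equation*}
The first alternative holds if $\Omega$ has a centre of symmetry, or, for instance, the symmetries of a regular simplex. The second means that $\Omega$ is invariant under all the isometries that fix a given line pointwise. Our first result is the following:

\begin{thm}\label{thm:rigidity}
Let $N\geq2$ and $1<p<2$, and let $\Omega\subset\R^N$ be a bounded convex domain that fulfills $(h_\Omega)$. If $(A_p)$ holds, then $\Omega$ is a ball.
\end{thm}

The second result shows that the range of $p$ cannot be enlarged.

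\begin{thm}\label{thm:examples}
For every $\bar p>2$ there exists $C=C(\bar p)>0$ with the following property. If $N\geq2$ and
\begin{equation}\label{range}
2+C\sqrt{\frac{\log N}{N}}\leq p\leq\bar p,
\end{equation}
then there is a smooth bounded convex domain $\Omega\subset\R^N$ that satisfies $(A_p)$ and is not a ball. It is invariant under $O(k)\times O(N-k)$, where $k=\lfloor N/2\rfloor$, and in particular it is centrally symmetric.
\end{thm}

Since ellipsoids satisfy $(A_2)$, the two theorems give at once:

\begin{cor}
Condition $(A_p)$ characterizes balls among the centrally symmetric bounded convex domains of every dimension if and only if $1<p<2$. Furthermore $\delta_N=O\big(\sqrt{\log N/N}\big)$ as $N\to\infty$.
\end{cor}

We do not know whether $(h_\Omega)$ can be removed from Theorem \ref{thm:rigidity} when $N\geq3$. For domains that do not satisfy it, rigidity is still known only for $p$ close to $2$.

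To prove Theorem \ref{thm:rigidity} we show that the squared gauge of a non-round solution satisfies a strict reverse Poincar\'e inequality on the unit sphere. Its constant is $2N$, the eigenvalue of the quadratic spherical harmonics, and $(h_\Omega)$ serves to rule out the linear ones. The strategy of deriving uniqueness from a spectral gap was used by M. Ivaki and E. Milman \cite{IM}, with a different inequality, to reprove the theorem of S. Brendle, K. Choi and P. Daskalopoulos \cite{BCD} on self-similar solutions of Gauss curvature flows. The domains of Theorem \ref{thm:examples} are not perturbations of a ball. We find them near a product of two balls, by a two-parameter shooting argument. Shooting is a customary way to produce non-round self-similar hypersurfaces; see \cite{Shrink} for a recent instance.

\section{Preliminary results and proof of Theorem \ref{thm:rigidity}}\label{sec:rigidity}

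We begin with the notion of solution and with the standard facts that we shall need.

\begin{defn}\label{def:weak}
Let $D\subseteq\R^N$ be open and $c\in\R$. A function $v\in W^{1,p}_{loc}(D)$ is a \emph{weak solution} of $\Delta_pv=c$ in $D$ if
\[
\int_D|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi\,dx=-c\int_D\varphi\,dx\qquad\forall\varphi\in C_c^\infty(D).
\]
The \emph{$p$-torsion function} of $\Omega$ is the unique weak solution $u\in W_0^{1,p}(\Omega)$ of $\Delta_pu=-1$.
\end{defn}

Weak solutions are of class $C^{1,\alpha}_{loc}$ by \cite{DB,T}. By Schauder theory they are $C^\infty$ where the gradient does not vanish. Since $\Omega$ is convex, $u$ is continuous in $\overline\Omega$, zero on $\partial\Omega$ and positive in $\Omega$. We use the following comparison principles.

\begin{thm}[see \cite{Dam}]\label{thm:comparison}
Let $v_1,v_2\in C^1(\overline D)$ be weak solutions of $\Delta_pv=1$ in a bounded open set $D$.
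\begin{itemize}
\item[(i)] If $v_1\leq v_2$ on $\partial D$, then $v_1\leq v_2$ in $D$.
\item[(ii)] If $v_1\leq v_2$ in $D$, and $v_1(x)=v_2(x)$ at a point $x\in D$ where $\nabla v_2(x)\neq0$, then $v_1=v_2$ near $x$.
\end{itemize}
\end{thm}

By a \emph{gauge} we mean a convex function $w:\R^N\to\R$ that is positively homogeneous of degree one and positive outside the origin. If $v=w^{p'}/p'$, then $|\nabla v|^{p-2}\nabla v=w|\nabla w|^{p-2}\nabla w$. Hence the equation $\Delta_pv=1$ reads
\begin{equation}\label{gauge}
\dive\big(w|\nabla w|^{p-2}\nabla w\big)=1 .
\end{equation}
The next result is Proposition 2.1 of \cite{Enache}. For completeness we recall its proof.

\begin{prop}[\cite{Enache}]\label{prop:reduction}
\begin{itemize}
\item[(i)] If $\Omega$ satisfies $(A_p)$, then $u$ has a unique maximum point. Taking it as the origin, we have $M-u=w^{p'}/p'$, where $w\in C^\infty(\R^N\setminus\{0\})$ is a gauge that solves \eqref{gauge} in $\R^N\setminus\{0\}$. The domain $\Omega$ is a sublevel set of $w$.
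\item[(ii)] If a gauge $w$ solves \eqref{gauge} in $\mathcal D'(\R^N)$, then $\{w<1\}$ is a smooth convex domain that satisfies $(A_p)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let the origin be a maximum point of $u$, and set $v=M-u$ and $v_\tau(x)=\tau^{-p'}v(\tau x)$ for $0<\tau<1$. Both functions solve $\Delta_pv=1$ in $\Omega$. By $(A_p)$, $v$ is convex and $v_\tau\leq v$.

For $0<m<M$, the convex set $\{v<m\}$ is compactly contained in $\Omega$. Its boundary $\{v=m\}$ is connected, and $\nabla v\neq0$ on it. If $v_\tau<v$ on this boundary, then Theorem \ref{thm:comparison}(i) gives $v_\tau(0)<v(0)$, which is false. So the contact set in $\{v=m\}$ is nonempty. It is closed, and it is relatively open by Theorem \ref{thm:comparison}(ii). Therefore $v_\tau=v$ on $\{v=m\}$.

As $m$ is arbitrary, $v(\tau x)=\tau^{p'}v(x)$ in $\overline\Omega$. Since $v=M$ on $\partial\Omega$, we get $v=w^{p'}/p'$, where $w$ is a multiple of the Minkowski functional of $\Omega$. Outside the origin $x\cdot\nabla v=p'v>0$, so $w$ is smooth there. Finally, \eqref{gauge} extends to $\R^N\setminus\{0\}$ by homogeneity.

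(ii) The $p$-torsion function of $\{w<1\}$ is $(1-w^{p'})/p'$, so $(A_p)$ holds. The smoothness of $w$ outside the origin follows as in (i).
\end{proof}

For the rest of this section, $w$ is the gauge given by Proposition \ref{prop:reduction}(i) and
\[
\phi:=w^2 .
\]
We write $\Sph$ for the unit sphere, and $\nabla_\Sph$, $\dive_\Sph$, $\Delta_\Sph$ for the differential operators on it. On $\Sph$ we have $|\nabla w|^2=w^2+|\nabla_\Sph w|^2$. The following inequality is the main step of the proof, and it requires no symmetry.

\begin{prop}\label{prop:reverse}
Let $1<p<2$. Let $\Sigma$ be either $\Sph$, or a spherical cap on whose boundary the conormal derivative of $w$ vanishes. Denote by $\langle\,\cdot\,\rangle$ the mean value over $\Sigma$. If $w$ is not constant on $\Sigma$, then
\begin{equation}\label{reverse}
\big\langle|\nabla_\Sph\phi|^2\big\rangle<2N\big(\langle\phi^2\rangle-\langle\phi\rangle^2\big).
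\end{equation}
\end{prop}

\begin{proof}
Set $Y:=|\nabla w|^{2-p}$, a positive function that is homogeneous of degree zero. Equation \eqref{gauge} says that
\begin{equation}\label{eqphi}
\dive\Big(\frac{\nabla\phi}{2Y}\Big)=1 .
\end{equation}
We shall use it in two ways.

First, the vector field in \eqref{eqphi} is homogeneous of degree one, and $x\cdot\nabla\phi=2\phi$. Hence on $\Sph$
\[
\dive_\Sph\Big(\frac{\nabla_\Sph\phi}{2Y}\Big)+N\,\frac{\phi}{Y}=1 .
\]
Integrating over $\Sigma$ we obtain $\langle\phi/Y\rangle=1/N$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\langle\phi\rangle^2\leq\langle\phi Y\rangle\,\langle\phi/Y\rangle=\frac1N\langle\phi Y\rangle,
\end{equation}
with equality only if $Y$ is constant on $\Sigma$. At the points where $w$ attains its maximum and its minimum over $\overline\Sigma$ we have $\nabla_\Sph w=0$; on $\partial\Sigma$ this uses the boundary condition. Thus $Y=w^{2-p}$ at these points, so $Y$ is not constant and \eqref{CS} is strict.

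Next, we expand the divergence in \eqref{eqphi}. Since $w$ is convex and $p<2$,
\begin{equation}\label{sign}
\frac12\Delta\phi=Y+w\nabla w\cdot\nabla\log Y
=Y+(2-p)\,w\,\frac{D^2w\,\nabla w\cdot\nabla w}{|\nabla w|^2}\geq Y .
\end{equation}
On $\Sph$ we have $\Delta\phi=\Delta_\Sph\phi+2N\phi$. We multiply \eqref{sign} by $\phi$, integrate by parts over $\Sigma$ and use \eqref{CS}. This yields
\[
N\langle\phi^2\rangle-\frac12\big\langle|\nabla_\Sph\phi|^2\big\rangle\geq\langle\phi Y\rangle>N\langle\phi\rangle^2,
\]
which is \eqref{reverse}.
\end{proof}

To deal with domains of revolution we need two more facts. Let $\theta\in[0,\pi]$ be the angle between $x$ and $e_N$. A function on $\Sph$ is called \emph{zonal} if it depends only on $\theta$. The first fact is a consequence of Sturm's comparison argument.

\begin{lem}\label{lem:cap}
Let $\Sigma=\{\theta<\theta_0\}$ with $0<\theta_0\leq\pi/2$. Then every zonal $f\in C^1(\overline\Sigma)$ satisfies
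\[
\big\langle|\nabla_\Sph f|^2\big\rangle\geq2N\big(\langle f^2\rangle-\langle f\rangle^2\big).
\]
\end{lem}

\begin{proof}
Let $\psi$ be a nonconstant zonal Neumann eigenfunction of $\Sigma$, with eigenvalue $\mu>0$. We must show that $\mu\geq2N$. The function $g=\psi'$ vanishes at $0$ and at $\theta_0$, and solves
\[
g''+(N-2)\cot\theta\,g'-\frac{N-2}{\sin^2\theta}\,g+\mu g=0 .
\]
The function $g_0=\sin\theta\cos\theta$ solves the same equation with $2N$ in place of $\mu$. Since $\psi(0)\neq0$, we may assume that $g>0$ in $(0,\theta_1)$ and $g(\theta_1)=0$ for some $\theta_1\in(0,\theta_0]$. Integrating the derivative of $(g'g_0-gg_0')\sin^{N-2}\theta$, we find
\[
(2N-\mu)\int_0^{\theta_1}g\,g_0\sin^{N-2}\theta\,d\theta=g'(\theta_1)\,g_0(\theta_1)\sin^{N-2}\theta_1\leq0 .
\]
The integral is positive, so $\mu\geq2N$.
\end{proof}

The second fact is an obstruction in the spirit of Kazdan and Warner \cite{KW}.

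\begin{lem}\label{lem:monotone}
If $w=w(\theta)$ is zonal on $\Sph$, then $w'$ has a zero in $(0,\pi)$.
\end{lem}

\begin{proof}
Let $v=w^{p'}/p'$ and $K=\{w<1\}$, and let $\nu$ be the outer unit normal of $K$. The vector field
\[
\partial_Nv\,|\nabla v|^{p-2}\nabla v-\Big(\frac{|\nabla v|^p}{p}+v\Big)e_N
\]
is divergence free outside the origin, and is $O(|x|^{p'})$. So its flux through $\partial K$ is zero. On $\partial K$ we have $v=1/p'$ and $\nabla v=|\nabla w|\nu$. Since $\int_{\partial K}\nu_N=0$, we conclude that
\begin{equation}\label{pohozaev}
\int_{\partial K}\big(|\nabla w|^p-c\big)\,\nu_N=0\qquad\text{for every }c\in\R .
\end{equation}

Suppose that $w'>0$ in $(0,\pi)$; the case $w'<0$ follows by a reflection. The gradient of $w$ is homogeneous of degree zero, and convexity gives $w''+w\geq0$. Therefore
\[
|\nabla w|^2=w^2+w'^2\quad\text{is nondecreasing in }\theta,
\]
\[
\partial_Nw=w\cos\theta-w'\sin\theta\quad\text{is nonincreasing in }\theta .
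\]
Moreover $\partial_Nw$ is positive at $\theta=0$ and negative at $\theta=\pi$. Let $c$ be the value of $|\nabla w|^p$ at a zero of $\partial_Nw$. As $\nu_N=\partial_Nw/|\nabla w|$, the integrand in \eqref{pohozaev} is nonpositive, and hence identically zero. At the two poles this gives $w(0)^p=c=w(\pi)^p$, which contradicts $w'>0$.
\end{proof}

We can now prove the rigidity theorem.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Every isometry of $\Omega$ preserves $u$, so it fixes the origin and preserves $w$. We have to show that $w$ is constant on $\Sph$. According to $(h_\Omega)$, there are two cases.

\textbf{Case 1:} the origin is the only point fixed by all the isometries of $\Omega$. The vector $\int_\Sph\phi\,x$ is fixed by all of them, so it is zero. Thus $\phi-\langle\phi\rangle$ is a sum of spherical harmonics of degree $j\geq2$, whose eigenvalues are $j(j+N-2)\geq2N$. It follows that \eqref{reverse} fails for $\Sigma=\Sph$. By Proposition \ref{prop:reverse}, $w$ is constant on $\Sph$.

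\textbf{Case 2:} $\Omega$ is a domain of revolution. Its axis contains the origin, so after a rotation $w$ is zonal. By Lemma \ref{lem:monotone}, $w'(\theta_0)=0$ for some $\theta_0\in(0,\pi)$. Up to a reflection, $\theta_0\leq\pi/2$. Proposition \ref{prop:reverse} and Lemma \ref{lem:cap} then imply that $w$ is constant in $(0,\theta_0)$. For zonal functions, \eqref{gauge} becomes
\[
\frac{w^2+(p-1)w'^2}{w^2+w'^2}\,(w''+w)+(N-2)(w+w'\cot\theta)=\frac{|\nabla w|^{2-p}-|\nabla w|^2}{w},
\]
with $|\nabla w|^2=w^2+w'^2$. This is a regular second order equation in $(0,\pi)$, and a constant that solves it in $(0,\theta_0)$ solves it everywhere. By uniqueness for the Cauchy problem, $w$ is constant on $\Sph$.
\end{proof}

\section{A shooting argument and proof of Theorem \ref{thm:examples}}\label{sec:examples}

By Proposition \ref{prop:reduction}(ii), we need a non-radial gauge that solves \eqref{gauge}. We first write this equation in terms of the geometry of $K=\{w<1\}$.

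\begin{lem}\label{lem:geometric}
Let $w$ be a gauge and let $\partial K$ be smooth near $x$. Let $\nu$, $\mathrm{II}$ and $H=\operatorname{tr}\mathrm{II}$ be its outer unit normal, second fundamental form and mean curvature at $x$. Set $h=x\cdot\nu$ and $x^T=x-h\nu$. Then \eqref{gauge} holds on the ray through $x$ if and only if
\begin{equation}\label{geometric}
H+(p-1)\,\frac{\mathrm{II}(x^T,x^T)}{h^2}=h^{p-1}-\frac1h .
\end{equation}
\end{lem}

\begin{proof}
At $x$ we have $w=1$ and $\nabla w=\nu/h$, and $D^2w=\mathrm{II}/h$ on the tangent space. From $D^2w\,x=0$ we get $w_{\nu\nu}=\mathrm{II}(x^T,x^T)/h^3$. The left-hand side of \eqref{gauge} is homogeneous of degree zero, and at $x$ it equals
\[
|\nabla w|^{p-2}\big(\Delta w+(p-2)w_{\nu\nu}\big)+|\nabla w|^p=h^{2-p}\Big(\frac Hh+(p-1)w_{\nu\nu}\Big)+h^{-p}.\qedhere
\]
\end{proof}

Taking $C$ large in \eqref{range} forces $N$ to be large, so we may assume that $N\geq6$. Set
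\[
k=\lfloor N/2\rfloor,\qquad l=N-k,\qquad\eps=\frac1{k-1}\in\Big[\frac1N,\frac4N\Big].
\]
We look for $K$ in the form
\begin{equation}\label{ansatz}
K=\big\{(y,z)\in\R^k\times\R^l\ :\ \eps^{1/p}(|y|,|z|)\in D\big\},
\end{equation}
where $D$ is a planar convex domain, symmetric about both axes. Let $(s,t)$ be a point of $\partial D$ in the open first quadrant, with outer normal $(\cos\vartheta,\sin\vartheta)$ and curvature $\kappa$. Up to the factor $\eps^{1/p}$, the principal curvatures of $\partial K$ are $\kappa$, $\cos\vartheta/s$ and $\sin\vartheta/t$, with multiplicities $1$, $k-1$ and $l-1$. Hence \eqref{geometric} becomes $\eps G\kappa=F$, where now $h=s\cos\vartheta+t\sin\vartheta$ and
\begin{equation}\label{FG}
\begin{split}
F(s,t,\vartheta)&=h^{p-1}-\frac\eps h-a\,\frac{\cos\vartheta}{s}-b\,\frac{\sin\vartheta}{t},\\
G(s,t,\vartheta)&=1+(p-1)\,\frac{(t\cos\vartheta-s\sin\vartheta)^2}{h^2},
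\end{split}
\end{equation}
with $a=1$ and $b=(l-1)/(k-1)$. This equation is invariant under the exchange
\begin{equation}\label{swap}
(s,t,\vartheta,a,b)\mapsto(t,s,\pi/2-\vartheta,b,a).
\end{equation}
In order to treat both halves of the curve at once, we allow any $a,b\in[1,1+\eps]$.

We follow the curve towards the $s$-axis, using the arclength $\sigma$ and starting from a point $P=(s_0,t_0)$:
\begin{equation}\label{system}
\dot s=\sin\vartheta,\quad\dot t=-\cos\vartheta,\quad\dot\vartheta=-\frac{F}{\eps G},\qquad(s,t,\vartheta)(0)=(s_0,t_0,\pi/4).
\end{equation}
The system is smooth where $s,t,h>0$. Along its solutions
\begin{equation}\label{Fdot}
\dot F=-\frac{\partial_\vartheta F}{\eps G}\,F+\sin\vartheta\cos\vartheta\Big(\frac a{s^2}-\frac b{t^2}\Big).
\end{equation}

We now fix the constants. Put $\gamma=p-2$. For $0<\eta\leq1/16$ let
\[
\mathcal R=\big\{|s-1|\leq8\eta,\ |t-1|\leq8\eta,\ 0\leq\vartheta\leq\pi/4\big\}.
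\]
When $s=t=a=b=1$ and $\eps=0$, the function $F$ reduces to $F_*(\vartheta)=h_*^{1+\gamma}-h_*$, where $h_*=\cos\vartheta+\sin\vartheta$. On $[0,\pi/4]$ we have
\[
F_*\geq\gamma\log h_*\geq\frac{\gamma\vartheta}{4},\qquad
F_*'=\big((1+\gamma)h_*^\gamma-1\big)(\cos\vartheta-\sin\vartheta)\geq\gamma(\cos\vartheta-\sin\vartheta).
\]
There is $C_0=C_0(\bar p)\geq1$ such that, whenever $\eps\leq\eta$, the following bounds hold in $\mathcal R$:
\[
|F-F_*|+|\partial_\vartheta F-F_*'|\leq C_0\eta,\qquad F_*'\leq\frac{C_0\gamma}{2},\qquad F\leq C_0,\qquad1\leq G\leq C_0 .
\]
We choose $\lambda=\lambda(\bar p)>0$ with $\lambda(\bar p-2)\leq1/16$ and $(C_0+1)\lambda\leq1/80$, and we set
\[
\eta=\lambda\gamma,\qquad\Lambda=\frac{\gamma}{4C_0\eps}.
\]
By \eqref{range}, $\gamma^2\geq C^2\eps\log N/4$. If $C=C(\bar p)$ is large enough, it follows that $\Lambda\eta\geq2\log N$ and
\begin{equation}\label{small}
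\eps\leq\frac{\eta^2}{10\,C_0},\qquad C_0e^{-\Lambda\eta}<\lambda^2\eps .
\end{equation}
In particular $\eps\leq\eta/160$. With these choices, in $\mathcal R$ we have
\begin{equation}\label{bounds}
F\geq\eta\ \text{ if }\vartheta\geq\tfrac1{20},\qquad\partial_\vartheta F\geq\frac\gamma4\ \text{ if }\vartheta\leq\tfrac1{20},\qquad\partial_\vartheta F\leq C_0\gamma .
\end{equation}

Let $Q=[1-\eta,1+\eta]^2$. For $P\in Q$, let $[0,\sigma^*)$ be the maximal interval on which the solution of \eqref{system} satisfies $t>0$ and $0<\vartheta<\pi/2$. On this interval $s$ increases and $t$ decreases. For $\sigma\leq5\eta$, the solution stays in $\mathcal R$ as long as $0\leq\vartheta\leq\pi/4$. We define two subsets of $Q$:
\begin{itemize}
\item $P\in\mathcal A$ if $\sigma^*<\infty$, $t(\sigma^*)>0$, $\vartheta(\sigma^*)=0$ and $F>0$ on $[0,\sigma^*]$;
\item $P\in\mathcal B$ if $F(\sigma)<0$ for some $\sigma<\sigma^*$.
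\end{itemize}
Thus the curve becomes vertical too early if $P\in\mathcal A$, and it loses convexity if $P\in\mathcal B$. The two sets are disjoint. They are relatively open in $Q$ by continuous dependence on the data; for $\mathcal A$ we also use that $\dot\vartheta(\sigma^*)<0$. The remaining points give the arcs we are looking for.

\begin{lem}\label{lem:closing}
If $P\in Q\setminus(\mathcal A\cup\mathcal B)$, then $\sigma^*<\infty$ and $F>0$ on $[0,\sigma^*)$. Moreover $t\to0$ and $\vartheta\to0$ as $\sigma\to\sigma^*$.
\end{lem}

\begin{proof}
Since $P\notin\mathcal B$, we have $F\geq0$ on $[0,\sigma^*)$. So $\vartheta$ is nonincreasing and $\dot t\leq-1/\sqrt2$. Hence $\sigma^*<\infty$, and $(s,t,\vartheta)$ has a limit $(s^*,t^*,\vartheta^*)$ as $\sigma\to\sigma^*$.

By \eqref{bounds}, $F(0)>0$. Suppose that $F(\sigma_1)=0$ for some $\sigma_1\in(0,\sigma^*)$. Then $\dot F(\sigma_1)=0$, and \eqref{Fdot} gives $a/s^2=b/t^2$ at $\sigma_1$. Differentiating \eqref{Fdot}, we get
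\[
\ddot F(\sigma_1)=\sin\vartheta\cos\vartheta\,\frac{d}{d\sigma}\Big(\frac a{s^2}-\frac b{t^2}\Big)<0,
\]
which is impossible at a minimum point. Hence $F>0$ on $[0,\sigma^*)$.

Assume by contradiction that $t^*>0$. Then $\vartheta^*=0$, and $F(s^*,t^*,0)=0$ because $P\notin\mathcal A$. The function $F(s,t,0)=s^{p-1}-(a+\eps)/s$ does not depend on $t$. So the vertical line $s\equiv s^*$, $\vartheta\equiv0$ solves the system. By uniqueness it coincides with our solution, although $\vartheta(0)=\pi/4$. Therefore $t^*=0$. Finally, $F>0$ implies $\sin\vartheta\leq t\,h^{p-1}$, and so $\vartheta^*=0$.
\end{proof}

The next proposition locates two opposite sides of the square.

\begin{prop}\label{prop:sides}
Let $P=(s_0,t_0)\in Q$. If $s_0=1+\eta$, then $P\in\mathcal A$. If $s_0=1-\eta$, then $P\in\mathcal B$.
\end{prop}

\begin{proof}
\textbf{Case 1:} $s_0=1+\eta$. For $s\geq1+\eta$ we have
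\[
F(s,t,0)\geq1+\eta-(1+2\eps)\geq\eta/2 .
\]
By \eqref{bounds}, $F\geq\eta/2$ in $\mathcal R\cap\{s\geq1+\eta\}$. Thus $\dot\vartheta\leq-\eta/(2C_0\eps)$ while the solution is in $\mathcal R$. By \eqref{small}, $\vartheta$ reaches $0$ at some $\sigma\leq2C_0\eps/\eta\leq\eta/5$. Hence $P\in\mathcal A$.

\textbf{Case 2:} $s_0=1-\eta$. Suppose that $P\notin\mathcal B$, so that $F\geq0$ and $\vartheta$ is nonincreasing on $[0,\sigma^*)$. Consider the values $\sigma<\min\{\sigma^*,5\eta\}$. By \eqref{bounds} and \eqref{small}, the inequality $\vartheta\geq1/20$ can hold only for $\sigma\leq C_0\eps/\eta\leq\eta/10$. Consequently
\[
1-\eta\leq s\leq1-\eta+\frac{\eta}{10}+\frac{5\eta}{20}\leq1-\frac\eta2 .
\]
It follows that $F(s,t,0)\leq s-1/s\leq-\eta$. Using \eqref{bounds} once more, we get $0\leq F\leq-\eta+C_0\gamma\vartheta$, that is,
\[
\vartheta\geq\lambda/C_0 .
\]
Since also $t\geq1-6\eta>0$, we deduce that $\sigma^*>5\eta$.

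For $4\eta\leq\sigma\leq5\eta$ we have $\vartheta\leq1/20$ and $t\leq1+\eta-2\sqrt2\,\eta\leq s-\frac45\eta$. As $s,t\leq1$,
\[
\frac b{t^2}-\frac a{s^2}\geq2(s-t)-2\eps\geq\eta .
\]
Moreover $\sin\vartheta\cos\vartheta\geq\vartheta/2\geq\lambda/(2C_0)$. Then \eqref{Fdot}, \eqref{bounds} and $F\geq0$ give
\[
\dot F\leq-\Lambda F-\frac{\lambda\eta}{2C_0}=-\Lambda\big(F+2\lambda^2\eps\big)\qquad\text{in }[4\eta,5\eta].
\]
We integrate this inequality. Since $F(4\eta)\leq C_0$, and $e^{-\Lambda\eta}\leq1/2$ by \eqref{small}, we obtain
\[
F(5\eta)\leq C_0e^{-\Lambda\eta}-2\lambda^2\eps\big(1-e^{-\Lambda\eta}\big)\leq C_0e^{-\Lambda\eta}-\lambda^2\eps<0 .
\]
This contradiction shows that $P\in\mathcal B$.
\end{proof}

It remains to choose $P$ so that both halves of the curve close up.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $\mathcal A_1,\mathcal B_1$ be the sets $\mathcal A,\mathcal B$ for $(a,b)=(1,\frac{l-1}{k-1})$. Let $\mathcal A_2,\mathcal B_2$ be the reflections across the diagonal of $Q$ of the sets $\mathcal A,\mathcal B$ for $(a,b)=(\frac{l-1}{k-1},1)$. By \eqref{swap}, the second pair describes the same curve, followed from $P$ towards the $t$-axis. The continuous functions
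\[
\Phi_i(P)=\operatorname{dist}(P,Q\setminus\mathcal A_i)-\operatorname{dist}(P,Q\setminus\mathcal B_i),\qquad i=1,2,
\]
are positive on $\mathcal A_i$ and negative on $\mathcal B_i$. By Proposition \ref{prop:sides}, $\Phi_1$ has opposite signs on the two vertical sides of $Q$, and $\Phi_2$ has opposite signs on the two horizontal sides. The Poincar\'e--Miranda theorem (see \cite{Kulpa}) provides a common zero $P\in Q$, which belongs to none of the four sets.

By Lemma \ref{lem:closing}, the solution of $\eps G\kappa=F$ through $P$ with $\vartheta=\pi/4$ is an arc of positive curvature. It joins the two positive semiaxes, and its normal angle increases from $0$ to $\pi/2$. Together with its reflections in the axes, it bounds a convex domain $D$ of class $C^1$. The Minkowski functional $\rho_D$ is even in each variable and nondecreasing in each variable in the first quadrant. Hence
\[
w(y,z)=\eps^{1/p}\rho_D(|y|,|z|)
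\]
is a gauge, and $\{w<1\}$ is the set $K$ in \eqref{ansatz}.

By Lemma \ref{lem:geometric}, $w$ solves \eqref{gauge} outside $\{y=0\}\cup\{z=0\}$. These two subspaces have codimension at least two, and the field $w|\nabla w|^{p-2}\nabla w$ is locally bounded. A cut-off argument therefore shows that \eqref{gauge} holds in $\mathcal D'(\R^N)$. By Proposition \ref{prop:reduction}(ii), $K$ is a smooth bounded convex domain that satisfies $(A_p)$, and it is invariant under $O(k)\times O(l)$.

If $K$ were a ball, then $\partial D$ would be the circle centred at the origin with radius $|P|>1$. On the other hand, by \eqref{bounds} and \eqref{small}, its curvature at $P$ is
\[
\kappa=\frac{F}{\eps G}\geq\frac{\eta}{C_0\eps}\geq\frac{10}{\eta}>1 .
\]
Hence $K$ is not a ball, and we take $\Omega=K$.
\end{proof}

\end{document}
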